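\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jet}[1]{\langle #1\rangle}

\title[Holonomy, curvature and gauge fixing]{Holonomy, curvature and gauge fixing in sub-Riemannian geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C17, 53C07, 53C29, 35H20}
\keywords{Uhlenbeck gauge, horizontal holonomy, Rumin complex, Carnot groups}

\begin{document}

\begin{abstract}
Each Lie relation among the horizontal vector fields of a sub-Riemannian manifold defines a curvature of a horizontal connection. We prove Uhlenbeck's gauge theorem for these curvatures, at the critical exponent, on every Carnot group of dimension at least three. On an equiregular manifold, the curvatures of a generating set of relations already control a gauge and the holonomy of all short loops, provided that the largest weight of a relation is less than twice the smallest. An example shows that the factor two cannot be improved in the sense that the statement fails for weights between $3$ and $7$. We also recover a H\"older connection from a bound on holonomy alone.
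\end{abstract}

\maketitle

\section{Introduction}
Consider a connection on a principal $G$-bundle over a sub-Riemannian manifold. Grong and Pansu \cite{GP17} expanded the holonomy of a short horizontal loop using the radial gauge. They showed that the expansion improves when the curvature is replaced by a modified curvature, in the spirit of \cite{FGR97,CGJK19}. The constants in such expansions depend on the connection and its derivatives. We ask whether the size of the curvature alone controls the holonomy, and whether it controls the connection in a well chosen gauge.

In Riemannian geometry, the answers are the non-abelian Stokes inequality and the theorem of Uhlenbeck \cite{Uhl82}, extended to Morrey spaces in \cite{MR03,TT04}. In sub-Riemannian geometry with $G$ abelian, they are Poincar\'e inequalities for Rumin's complex, see \cite{Rum01,PR18,BFP22}. We treat the non-abelian sub-Riemannian case.

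Let $X_1,\dots,X_{n_1}$ be a horizontal frame and write $\nabla_i=X_i+A_i$ for the horizontal part of the connection. If a combination of iterated brackets of the $X_i$ vanishes, then the same combination of the $\nabla_i$ is a $\mathfrak g$-valued function $F$. We call it the \emph{curvature of the relation}. The \emph{weight} of the relation is the length of its longest brackets. A relation of weight $k$ involves up to $k-1$ derivatives of $A$ and products of up to $k$ factors. Its scale invariant norm is that of $L^{Q/k}$, where $Q$ is the homogeneous dimension. We write $A^v=v^{-1}Av+v^{-1}Xv$ for a change of gauge and $X^I=X_{i_1}\cdots X_{i_k}$, $|I|=k$. All manifolds have dimension at least three.

\begin{theorem}\label{th:Carnot}
Let $G$ be a compact Lie group. Let $N$ be a Carnot group whose relations are generated in weights $\le W$, where $W<Q$. Let $F_\nu$ be the curvatures of a homogeneous basis of the relations of weight $w_\nu\le W$. There are $\eps,C>0$ such that every smooth connection with
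$$\mathcal E:=\sum_\nu\|F_\nu\|_{L^{Q/w_\nu}(B(0,C))}\le\eps$$
has a smooth gauge $v$ on $B(0,1)$ in which
$$\sum_i X_iA_i^v=0,\qquad \sum_{|I|\le W-1}\|X^IA^v\|_{L^{Q/W}(B(0,1))}\le C\mathcal E .$$
\end{theorem}
In step $s$ one can always take $W=s+1$. For $N=\mathbb R^n$, this is the interior form of Uhlenbeck's theorem.

If the generating relations have different weights, the list $(F_\nu)$ above includes covariant derivatives of the curvatures of low weight. The next result does without them, and it holds on manifolds. Presentations are defined in Section~\ref{sec:Relations}.

\begin{theorem}\label{th:Main}
Let $M$ be equiregular. Let $F_\nu$ be the curvatures of a presentation whose weights $w_\nu$ lie between $w$ and $W$, and assume that $W<2w$ and $W<Q$. Let $G$ be a compact Lie group or the unitary group of a unital $C^*$-algebra. Locally on $M$ there are $\eps,C>0$ such that the following holds for all smooth connections and all small $R$.
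\begin{enumerate}[\rm (a)]
\item If $\mathcal E:=\sum_\nu\|F_\nu\|_{L^{Q/w_\nu}(B(x,CR))}\le\eps$, then in some smooth gauge
$$\|X^IA^v\|_{L^{Q/(1+|I|)}(B(x,R))}\le C\mathcal E,\qquad |I|\le w-2 .$$
\item Every horizontal loop $\gamma$ of length $R$ based at $x$ satisfies
$$|\Hol(\gamma)-1|\le C\sum_\nu R^{w_\nu}\sup_{B(x,CR)}|F_\nu| .$$
\end{enumerate}
For unitary groups with the operator norm, the constants do not depend on the algebra. In particular, they do not depend on the rank of the bundle.
\end{theorem}
The theorem covers all equiregular structures of step two, Engel structures, and structures with free nilpotentization of any step. It follows from a pointwise estimate, Theorem~\ref{th:Pointwise}. That estimate also holds on arbitrary sub-Riemannian manifolds, singular points included, if the full curvature form is used.

The restriction $W<2w$ is a non-abelian effect, and it cannot be relaxed to $W\le 2w+1$. We do not know what happens for $W=2w$.

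\begin{theorem}\label{th:Counter}
There is a Carnot group with a homogeneous presentation of weights between $w=3$ and $W=7$ for which both conclusions of Theorem~\ref{th:Main} fail, with $G=\mathrm{SU}(2)$.
\end{theorem}

Our gauges are built from holonomy. The construction also gives a converse to estimates such as those of \cite{GP17}. By a \emph{transport} we mean a map $\tau$ from horizontal Lipschitz curves to $G$ that is invariant under reparametrization, takes concatenation to composition and takes reversal to inversion. No continuity is assumed.

\begin{theorem}\label{th:Holonomy}
Let $M$ be any sub-Riemannian manifold, let $G$ be as in Theorem~\ref{th:Main} and let $\sigma>0$ be a non-integer. Locally on $M$ there are $\eps,C>0$ with the following property for small $R$. Let $\tau$ be a transport on $B(x,CR)$ such that
$$|\tau(\gamma)-1|\le K\ell(\gamma)^{1+\sigma}\quad\text{for all loops }\gamma,\qquad KR^{1+\sigma}\le\eps .$$
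Then on $B(x,R)$ there are a map $v$ to $G$ and a horizontal connection $A$ whose parallel transport along any $\gamma$ from $z$ to $y$ is $v(y)\tau(\gamma)v(z)^{-1}$. Moreover, $|X^IA|\le CKR^{\sigma-|I|}$ for $|I|<\sigma$, and the derivatives of order $\lfloor\sigma\rfloor$ are H\"older continuous with exponent $\sigma-\lfloor\sigma\rfloor$ and constant $CK$.
\end{theorem}
For smooth transports, reconstruction of the connection goes back to Barrett \cite{Bar91}.

Gauges built scale by scale appear in the work of Tao and Tian \cite{TT04}, who average radial gauges, and of Chevyrev \cite{Che19}, who starts from holonomy on a planar lattice; see also \cite{CKM26}. Correcting almost multiplicative data by a center of mass is an idea of Grove, Karcher and Ruh \cite{GKR74}. We combine these ideas in Section~\ref{sec:Holonomy}. Coulomb gauges are treated in Section~\ref{sec:Coulomb}. The main step is a non-abelian Poincar\'e inequality, proved in Section~\ref{sec:Curvature} by induction on the scale. Section~\ref{sec:Examples} contains examples and the proof of Theorem~\ref{th:Counter}.

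\section{Sub-Riemannian manifolds and horizontal connections}

\subsection{Sub-Riemannian manifolds}\label{sec:SR}
Let $(M,D,g)$ be a sub-Riemannian manifold of dimension $n$, with $D$ bracket-generating. Write $\sfd$ for the Carnot--Carath\'eodory metric and fix a smooth volume $\mu$. We work near a compact set over which the bundle is trivial, $D$ has an orthonormal frame $X_1,\dots,X_{n_1}$, and the step is at most $s$. All radii are small. On a Carnot group this restriction is removed by dilation. The symbol $\lesssim$ hides constants that are independent of the point, the radius and the connection.

Let $(Z_l)$ be the family of iterated brackets of the $X_i$ of length $|Z_l|\le s$. If $D$ is equiregular, we keep only a subfamily that contains the $X_i$ and is a frame adapted to the flag $D\subset D^2\subset\cdots$. Then $Q=\sum_l|Z_l|$.

We use the scaling theorem of Nagel, Stein and Wainger \cite{NSW85}, see also \cite[Chapter~2]{Str14}. The measure $\mu$ is doubling, and $\mu(B(x,r))$ is comparable to $r^Q$ in the equiregular case. There are $\kappa\ge1$ and charts $\Phi=\Phi_{x,r}$, defined on the Euclidean ball $\mathbb B_2$, such that
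$$\Phi(0)=x,\qquad B(x,r)\subset\Phi(\mathbb B_1),\qquad \Phi(\mathbb B_2)\subset B(x,\kappa r).$$
In these charts, uniformly in $x$ and $r$:
\begin{enumerate}[\rm (i)]
\item the fields $r^{|Z_l|}Z_l$ are bounded in every $C^k$, and at each point some $n$ of them have determinant bounded away from zero;
\item the density of $\mu/\mu(B(x,r))$ is bounded in every $C^k$ and bounded below;
\item $\sfd(\Phi(t),\Phi(t'))\lesssim r|t-t'|^{1/s}$ on $\mathbb B_1$.
\end{enumerate}
In particular, there are cutoff functions $\chi$ that equal $1$ on $B(x,r)$, are supported in $B(x,\kappa r)$ and satisfy $|X^I\chi|\lesssim r^{-|I|}$. After enlarging $\kappa$, we also have Jerison's inequality \cite{Jer86},
\begin{equation}\label{Jerison}
\fint_{B(x,r)}\fint_{B(x,r)}|u(y)-u(z)|\lesssim r\fint_{B(x,\kappa r)}|Xu| .
\end{equation}
It holds with a uniform constant for maps into any Banach space \cite{HKST01}.

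We fix a large integer $k_0$ and use the pointwise norms
$$\jet{u}_r=\max_{|I|\le k_0}r^{|I|}|X^Iu| .$$
Since $k_0$ is arbitrary, the loss of a fixed number of derivatives is harmless.

\subsection{Relations and curvature}\label{sec:Relations}
A compact group $G$ is viewed as a group of unitary matrices, and $|\cdot|$ is the operator norm. There is a smooth retraction $\Pi$ of a uniform neighborhood of $G$ in the ambient algebra onto $G$, with
\begin{equation}\label{Equivariant}
\Pi(gTg')=g\,\Pi(T)\,g',\qquad g,g'\in G .
\end{equation}
For compact $G$, take the nearest point in the Hilbert--Schmidt norm. For the unitary group of a $C^*$-algebra, take $\Pi(T)=T(T^*T)^{-1/2}$, whose derivatives have universal bounds.

Let $\mathfrak f=\bigoplus_k\mathfrak f_k$ be the free Lie algebra on $e_1,\dots,e_{n_1}$. For a smooth function $\sfc$ with values in $\mathfrak f_1\oplus\dots\oplus\mathfrak f_k$, define $X_\sfc$ and $\nabla_\sfc$ by substituting $X_i$ and $\nabla_i$ for $e_i$, keeping the coefficients on the left. We call $\sfc$ a \emph{relation of weight $k$} if $X_\sfc=0$. Then $F_\sfc:=\nabla_\sfc$ is a $\mathfrak g$-valued function, and a change of gauge conjugates it. We can write
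\begin{equation}\label{Expand}
F_\sfc=L_\sfc A+N_\sfc(A).
\end{equation}
Here $L_\sfc$ is a linear differential operator of order at most $k-1$ with scalar coefficients. The term $N_\sfc(A)$ is a combination, with smooth coefficients, of \emph{monomials} $X^{I_1}A_{i_1}\cdots X^{I_m}A_{i_m}$ with $m\ge2$ factors and weight $\sum_l(1+|I_l|)\le k$.

Assume that $D$ is equiregular. Let $\mathfrak r_x\subset\mathfrak f$ be the kernel of the natural map onto the nilpotentization at $x$. The component of degree $k$ of a relation of weight $k$ is a section of the vector bundle $\mathfrak r\cap\mathfrak f_k$. We call it the leading part.

\begin{definition}
A presentation is a finite family of relations $\sfc_\nu$, of weights $w_\nu\ge2$, whose leading parts generate the ideal $\mathfrak r_x$ for every $x$. We write $F_\nu$, $L_\nu$, $N_\nu$ for the corresponding terms in \eqref{Expand}, and put $w=\min w_\nu$, $W=\max w_\nu$.
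\end{definition}
Homogeneous generators of $\mathfrak r_x$ extend to a presentation near $x$, and they can be chosen of degree at most $s+1$. For the link between relations and Rumin's differential on one-forms, see \cite{Rum01}.

We extend a horizontal connection to $TM$ by letting $\nabla_{Z_l}$ be the bracket of the $\nabla_i$ that corresponds to $Z_l$. Write $\Omega$ for the curvature form of this \emph{adapted extension}.

\begin{lemma}\label{lemma:Algebra}
For each relation $\sfc$ of weight $k$ there are smooth functions $h_{\nu,I}$, independent of the connection, such that
$$F_\sfc=\sum_\nu\sum_{|I|\le k-w_\nu}h_{\nu,I}\nabla^IF_\nu .$$
This applies to $\Omega(Z_l,Z_{l'})$ with $k=|Z_l|+|Z_{l'}|$. In particular,
\begin{equation}\label{Vanish}
\Omega(Z_l,Z_{l'})=0\qquad\text{whenever }|Z_l|+|Z_{l'}|<w .
\end{equation}
\end{lemma}
\begin{proof}
The function $X_i\sfc+[e_i,\sfc]$ is a relation of weight $k+1$ with curvature $[\nabla_i,F_\sfc]$. Its leading part is the bracket of $e_i$ with that of $\sfc$. Applying these operations to the $\sfc_\nu$, we obtain relations whose leading parts span $\mathfrak r\cap\mathfrak f_k$. Subtracting a smooth combination of them lowers the weight of $\sfc$, and we conclude by induction. Finally, $[Z_l,Z_{l'}]$ is a combination of frame fields of length at most $|Z_l|+|Z_{l'}|$. This is a relation, and its curvature is $\Omega(Z_l,Z_{l'})$.
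\end{proof}

\subsection{Radial gauges}
We measure the distance to flatness by the gauge invariant number
$$\beta(x,r)=\inf_v\; r\fint_{B(x,r)}|A^v| ,$$
where $v$ ranges over smooth maps $B(x,r)\to G$. In the next lemma, $D$ need not be equiregular.

\begin{lemma}\label{lemma:Radial}
Let $\Omega$ be the curvature of any smooth extension of $A$ to $TM$.
\begin{enumerate}[\rm (a)]
\item Assume \eqref{Vanish}. Then every ball $B(x,r)$ has a smooth gauge with $r\jet{A^v}_r\le C_Ar^w$, where $C_A$ depends on the connection but is locally uniform in $x$ and independent of $r$.
\item $\beta(x,r)\lesssim\sum_{l,l'}r^{|Z_l|+|Z_{l'}|}\fint_{B(x,\kappa r)}|\Omega(Z_l,Z_{l'})|$.
\end{enumerate}
\end{lemma}
\begin{proof}
We work in the chart $\Phi_{x,r}$. The components of $\Omega$ are combinations of the functions $r^{|Z_l|+|Z_{l'}|}\Omega(Z_l,Z_{l'})$ with uniformly smooth coefficients. In the radial gauge $v$ centered at $z\in\mathbb B_1$, the connection form at $y$ is
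$$\int_0^1t\,(v^{-1}\Omega v)_{z+t(y-z)}(y-z,\cdot)\,dt .$$
For (a), take $z=0$. In every $C^k$, the map $v$ is bounded and $\Omega=O(r^w)$. For (b), integrate the norm over $y,z\in\mathbb B_1$. Changing variables in $y$ when $t\ge\frac12$ and in $z$ when $t\le\frac12$, we get the bound $C\int_{\mathbb B_1}|\Omega|$. Hence some center $z$ gives (b).
\end{proof}
Part (a) is a form of the increase of order in \cite{GP17}. It will only be used to start an induction, and $C_A$ will disappear from the final estimates.

\section{Gauges from holonomy}\label{sec:Holonomy}

\subsection{Almost cocycles}
Let $U$ be a small open set and put $\rho_j=2^{-j}\rho_0$. Let $V_j$ be a maximal $\rho_j$-separated subset of $U$. We regard the sets $V_j$ as disjoint. For $a\in V_j$, put $U_a=U\cap B(a,2\kappa\rho_j)$. These sets have bounded overlap for each $j$. Choose a partition of unity $(\varphi_a)_{a\in V_j}$ on $U$, with $\varphi_a$ supported in $B(a,\kappa\rho_j)$ and $\jet{\varphi_a}_{\rho_j}\lesssim1$.

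Suppose that we are given elements $g_{ab}=g_{ba}^{-1}\in G$, with $g_{aa}=1$, whenever $a,b\in V_j\cup V_{j+1}$ and $U_a\cap U_b\ne\emptyset$. Define
$$\delta_j(y)=\max\{|g_{ab}g_{bc}-g_{ac}|\,:\,a,b,c\in V_j\cup V_{j+1},\ y\in U_a\cap U_b\cap U_c\}.$$
Suppose also that we are given constants $u_a\in G$ for $a\in V_0$. Let $\delta_{-1}(y)$ be the maximum of $|u_a^{-1}u_b-g_{ab}|$ over $a,b\in V_0$ with $y\in U_a\cap U_b$.

\begin{lemma}\label{lemma:Cocycle}
There is $\eps_0>0$ with the following property. Assume that $\delta_j\le\eps_0$ for all $j\ge-1$ on an open set $U'\subset U$. Then the recursion
$$u_b=\Pi\Big(\sum_{a\in V_j}\varphi_au_ag_{ab}\Big),\qquad b\in V_{j+1},$$
defines smooth maps $U_b\cap U'\to G$. For $a,b\in V_j\cup V_{j+1}$ we have, pointwise,
\begin{equation}\label{uBounds}
\jet{u_a}_{\rho_j}\lesssim1,\qquad \jet{u_a^{-1}u_b-g_{ab}}_{\rho_j}\lesssim\delta_{j-1}+\delta_j .
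\end{equation}
The connections $A^{(j)}=-\sum_{a\in V_j}\varphi_a(Xu_a)u_a^{-1}$ satisfy $A^{(0)}=0$ and, for $a\in V_j$,
\begin{equation}\label{ABounds}
\begin{split}
\rho_j\jet{A^{(j+1)}-A^{(j)}}_{\rho_j}&\lesssim\delta_{j-1}+\delta_j,\\
\rho_j\jet{A^{(j)}+(Xu_a)u_a^{-1}}_{\rho_j}&\lesssim\delta_{j-1}.
\end{split}
\end{equation}
For $a,b\in V_j$, the term $\delta_j$ can be omitted in \eqref{uBounds}.
\end{lemma}
\begin{proof}
Fix $y\in U'$. We only consider indices $a$ with $y\in U_a$, and all norms are taken at $y$. Let $d_j$ be the maximum of $\jet{u_a^{-1}u_b-g_{ab}}_{\rho_j}$ over $a,b\in V_j$. Then $d_0=\delta_{-1}$. Assume that $d_j$ is below a small fixed constant, and fix $c\in V_j$. By \eqref{Equivariant}, for $b\in V_{j+1}$,
$$z_b:=u_c^{-1}u_bg_{bc}=\Pi\Big(\sum_a\varphi_a\,(u_c^{-1}u_ag_{ac})\,(g_{ca}g_{ab}g_{bc})\Big).$$
The first parenthesis is within $d_j$ of $1$ in the norm $\jet{\cdot}_{\rho_j}$. The second is a constant within $\delta_j$ of $1$. So $u_b$ is well defined. Let $z$ be the same expression without the second parenthesis. Then
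$$\jet{z-1}_{\rho_j}\lesssim d_j,\qquad\jet{z_b-z}_{\rho_j}\lesssim\delta_j .$$
The map $z$ does not depend on $b$. Since $u_b^{-1}u_{b'}=g_{bc}z_b^{-1}z_{b'}g_{cb'}$, we get $d_{j+1}\lesssim\delta_j$. Thus errors do not accumulate, and the induction continues if $\eps_0$ is small. This proves the second bound in \eqref{uBounds} and the last assertion.

Let $n_j$ be the maximum of $\rho_j^{|I|}|X^Iu_a|$ over $a\in V_j$ and $1\le|I|\le k_0$. From $u_b=u_cz_bg_{cb}$ and $|z_b|=1$ we obtain $n_{j+1}\le\frac12n_j+C\eps_0(1+n_j)$. Hence $n_j\le1$. Finally, \eqref{ABounds} follows by summing
$$(Xu_b)u_b^{-1}-(Xu_a)u_a^{-1}=u_a\,X(u_a^{-1}u_b)\,u_b^{-1}$$
against the partitions of unity.
\end{proof}

\subsection{Proof of Theorem~\ref{th:Holonomy}}
Take $U=B(x,2R)$, $\rho_0=2R$, $V_0=\{x\}$ and $u_x=1$. Let $\tau_{yz}$ be the transport along a shortest curve from $z$ to $y$, with the curves chosen so that $\tau_{zy}=\tau_{yz}^{-1}$. Put $g_{ab}=\tau_{ab}$. Then $\delta_{-1}=0$ and $\delta_j\lesssim K\rho_j^{1+\sigma}$. By Lemma~\ref{lemma:Cocycle},
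$$|X^I(A^{(j+1)}-A^{(j)})|\lesssim K\rho_j^{\sigma-|I|},\qquad|I|\le\lceil\sigma\rceil .$$
Hence $A=\lim A^{(j)}$ exists and has the stated bounds. The H\"older estimate between $y$ and $z$ follows by splitting the series at $\rho_j\approx\sfd(y,z)$.

For $y\in U_a$, $a\in V_j$, consider $u_a(y)\tau_{ay}$. By \eqref{uBounds} and the assumption on loops, it changes by $O(K\rho_j^{1+\sigma})$ if $a$ is replaced by another such index in $V_j\cup V_{j+1}$. So it has a limit $v(y)$ as $j\to\infty$.

A curve $\gamma$ from $z$ to $y$ of length at most $\rho_j$ lies in one set $U_a$, $a\in V_j$, and
$$v(y)\tau(\gamma)v(z)^{-1}=u_a(y)u_a(z)^{-1}+O(K\rho_j^{1+\sigma}).$$
The parallel transport of $A$ has the same expansion, because $A=-(Xu_a)u_a^{-1}+O(K\rho_j^\sigma)$ on $U_a$. Now cut an arbitrary curve into $O(\rho_j^{-1})$ such pieces. The two transports differ by $O(K\rho_j^\sigma)$, which tends to zero. \qed

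\subsection{Gluing of local gauges}
From now on $A$ is smooth and has an extension satisfying \eqref{Vanish} for some integer $w\ge2$. We put $w'=w-\frac14$.

\begin{proposition}\label{prop:Glue}
There is $L\ge8\kappa$ such that for each $\theta\in(0,1/L]$ there is $\eps_1>0$ with the following property. Let $\rho_j=2^{-j}\theta r$ and $\eta>0$. For $y\in B(x,\kappa r)$ and $j\geq 1$, put
$$m_j(y)=\beta(y,L\rho_j)+\eta\rho_j^{w'},$$
and let $m_0$ be the supremum over $y$ of the same expression with $j=0$. If all $m_j\le\eps_1$, then there are $J<\infty$ and a smooth gauge $v$ on $B(x,r/2)$ such that
\begin{equation}\label{Decomposition}
A^v=\sum_{j=0}^JB_j,\qquad\rho_j\jet{B_j}_{\rho_j}\le C_\theta\,m_j .
\end{equation}
\end{proposition}
\begin{proof}
Take $U=\Phi_{x,r}(\mathbb B_1)$ and $U'=B(x,r/2)$. Choose $J\ge1$ so large that $C_A\rho_J^w\le\eta\rho_J^{w'}$. We only use the generations $j\le J$.

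\emph{The cocycle.} For $a\in V_j$, choose a gauge $v_a$ on $B(a,100\kappa^2\rho_j)$. For $j<J$ it realizes $\beta$ on this ball up to $\eta\rho_j^{w'}$. For $j=J$ it is given by Lemma~\ref{lemma:Radial}(a). We have
\begin{equation}\label{Transition}
X(v_a^{-1}v_b)=v_a^{-1}v_bA^{v_b}-A^{v_a}v_a^{-1}v_b .
\end{equation}
Let $a\in V_j$ and $b\in V_j\cup V_{j+1}$, with $U_a\cap U_b\neq\emptyset$. By \eqref{Jerison}, the map $v_a^{-1}v_b$ takes a value $g_{ab}$ on $B(a,20\kappa\rho_j)$ such that
$$\fint_{B(a,20\kappa\rho_j)}|v_a^{-1}v_b-g_{ab}|\lesssim\rho_j\fint_{B(a,20\kappa^2\rho_j)}\big(|A^{v_a}|+|A^{v_b}|\big).$$
We choose it once for each unordered pair. The maps $v_a^{-1}v_b$ form an exact cocycle. Averaging the cocycle identity over $B(y,\rho_{j+1})$ and taking $L$ large, we get $\delta_{j-1}+\delta_j\lesssim m_j$ for $j\geq1$, as far as these are defined, and $\delta_0\lesssim m_0$.

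\emph{The first generation.} By (iii) in Section~\ref{sec:SR}, there is $k=k(\theta)$ such that points of $U$ at chart distance at most $2/k$ are at distance less than $\rho_0$. For $z\in U$, choose $a(z)\in V_0$ with $\sfd(z,a(z))<\rho_0$. Put $z_l=\Phi(\frac lk\Phi^{-1}(z))$ and
$$u(z)=g_{a(z_0)a(z_1)}\cdots g_{a(z_{k-1})a(z_k)}.$$
Let $z,z'$ be at chart distance at most $1/k$. Triangulating the strip between the two chains gives $u(z)g_{a(z)a(z')}=u(z')+O(km_0)$. So $u(z)g_{a(z)a}$ changes by $O(km_0)$ between two such points of $U_a$.

If $U_a$ meets $U'$, it is a full metric ball. Each of its points is then joined to $a$ within $U_a$ by a curve of bounded chart length. Hence $u(z)g_{a(z)a}$ stays within $O(k^2m_0)$ of its value $u_a$ at $z=a$. Evaluating at a common point of $U_a$ and $U_b$ shows that $\delta_{-1}\le C_\theta m_0$ on $U'$.

\emph{The last generation.} Apply Lemma~\ref{lemma:Cocycle} up to generation $J$, and put $B_j=A^{(j+1)}-A^{(j)}$ for $j<J$. For $a,c\in V_J$, formula \eqref{Transition} and the choice of $J$ give $\jet{v_c^{-1}v_a-g_{ca}}_{\rho_J}\lesssim m_J$. Together with \eqref{uBounds}, this shows that
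$$v=\Pi\Big(\sum_{a\in V_J}\varphi_av_au_a^{-1}\Big)$$
is well defined, and that $v=v_czu_c^{-1}$ on $U_c\cap U'$ with $\jet{z-1}_{\rho_J}\lesssim m_J$. Therefore
$$A^v=u_c(A^{v_c})^zu_c^{-1}-(Xu_c)u_c^{-1}.$$
By \eqref{ABounds}, the term $B_J=A^v-A^{(J)}$ also satisfies \eqref{Decomposition}.
\end{proof}

\section{Coulomb gauges on Carnot groups}\label{sec:Coulomb}
In this section $N$, $G$, $W$ and $F_\nu$ are as in Theorem~\ref{th:Carnot}. We write $\dv A=\sum_iX_iA_i$ and $\Delta=\sum_iX_i^2$.

\subsection{Existence}
We use Uhlenbeck's continuity method. As in \cite{Riv07}, the smallness assumption is on the connection form.

\begin{lemma}\label{lemma:Coulomb}
Let $1<t_1<Q<t_2<\infty$. If $A$ is smooth with compact support and $\|A\|_Q$ is small enough, then there is a smooth $v:N\to G$ with $\dv A^v=0$ and $\|A^v\|_t\lesssim\|A\|_t$ for $t\in[t_1,t_2]$.
\end{lemma}
\begin{proof}
Let $\mathcal G$ be the space of $\xi\in L^{Qt_1/(Q-t_1)}$ with $X\xi\in L^{t_1}\cap L^{t_2}$. By the Sobolev inequalities, it is a Banach algebra of bounded continuous functions. The singular integral $P=X\Delta^{-1}\dv$ is a bounded projection of $L^{t_1}\cap L^{t_2}$ onto $X\mathcal G$, and its kernel consists of the divergence free fields \cite{Fol75}. The commutator theorem \cite{CRW76,BC96} and \eqref{Jerison} give
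\begin{equation}\label{CRW}
\|[P,\xi]B\|_t\lesssim\|\xi\|_{\mathrm{BMO}}\|B\|_t\lesssim\|X\xi\|_Q\|B\|_t .
\end{equation}

Fix a small $\eps_2$. Let $S$ be the set of $\lambda\in[0,1]$ for which there is a $G$-valued $v\in1+\mathcal G$ with $P((\lambda A)^v)=0$ and $\|Xv\|_Q\le\eps_2$. For such a map,
$$v^{-1}Xv=-P(v^{-1}\lambda Av)+[v^{-1},P]Xv .$$
So \eqref{CRW} gives $\|Xv\|_t\lesssim\|A\|_t$. In particular $\|Xv\|_Q\le\eps_2/2$ if $\|A\|_Q$ is small. These bounds let us pass to limits, weakly for $Xv$ and locally uniformly for $v$. Thus $S$ is closed, and it contains $0$.

Let $\lambda\in S$ and $B=(\lambda A)^v$. The derivative of $\xi\mapsto P(B^{\exp\xi})$ at $0$ is $\xi\mapsto X\xi+P[B,\xi]$. Since $PB=0$, \eqref{CRW} gives $\|P[B,\xi]\|_t\lesssim\|X\xi\|_Q\|B\|_t$. The second term is therefore a contraction for the norm $\|X\xi\|_Q+\delta(\|X\xi\|_{t_1}+\|X\xi\|_{t_2})$ with $\delta$ small. By the implicit function theorem, $S$ is open. Hence $1\in S$.

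Finally, $\Delta v=\sum_i\big((X_iv)A_i^v-X_i(A_iv)\big)$ is quadratic in $Xv\in L^{t_2}$, with $t_2>Q$. The usual bootstrap with the $L^p$ and H\"older estimates of \cite{Fol75} shows that $v$ is smooth.
\end{proof}

\subsection{Interior estimates}
We need the Rockland criterion \cite{HN79,CGGP92}. Let $\mathcal D$ be a matrix of left invariant differential operators, homogeneous of degree $k$. Assume that it is injective on the smooth vectors of every nontrivial irreducible unitary representation. Then $\|X^Iu\|_p\lesssim\|\mathcal Du\|_p$ for $|I|=k$, $1<p<\infty$ and $u\in C_c^\infty$.

\begin{lemma}\label{lemma:Interior}
Fix $1<p<\infty$ and a ball $B$. Let $A$ be smooth on $2B$ with $\dv A=0$, and put
$$T=\sum_\nu\|F_\nu\|_{L^p(2B)}+\big\||A|+|A|^W\big\|_{L^p(2B)}.$$
Then $\|X^IA\|_{L^p(B)}\lesssim T$ for $|I|\le W-1$. Moreover, for every $\delta>0$,
$$\|N_\nu(A)\|_{L^p(B)}\le\delta T+C_\delta\big\||A|^2+|A|^W\big\|_{L^p(2B)} .$$
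\end{lemma}
\begin{proof}
Let $\mathcal D$ consist of the $L_\nu$ with $w_\nu=W$ and the $X^I\dv$ with $|I|=W-2$. We check the Rockland condition, as in the theory of Rumin's complex. Let $\pi$ be a nontrivial irreducible representation, and let $A$ be a tuple of smooth vectors with $\pi(\mathcal D)A=0$. Since $\pi$ has no invariant vectors, $\dv A=0$ and $L_\nu A=0$ for all $\nu$. By the abelian case of Lemma~\ref{lemma:Algebra}, $A$ extends to a Lie algebra cocycle.

Choose $Z$ such that $d\pi(Z)$ is nonzero and central in the image of $d\pi$. It is a scalar. The Lie derivative along $Z$ acts on cochains as this scalar plus a nilpotent operator, so it is invertible. It is also null-homotopic. Hence $A=X\xi$ for a smooth vector $\xi$, and $\dv A=0$ forces $A=0$.

Let $B_1\subset B_2\Subset 2B$ be concentric with $B$, with radii differing by $h\le1$. Let $\mathcal M$ be the maximal function of the restriction to $B_2$. Compare $X^IA$ with its average at scale $\rho\le ch$ against a smooth kernel that reproduces polynomials. The higher order Poincar\'e inequality \cite{Lu00} and integration by parts give, on $B_1$,
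$$|X^IA|\lesssim\rho^{W-1-|I|}\mathcal M(X^{W-1}A)+\rho^{-|I|}\mathcal MA .$$
Put $H=\mathcal M(X^{W-1}A)+h^{1-W}\mathcal MA$ and optimize in $\rho$. A monomial with $m$ factors and $\vartheta(W-1)$ derivatives in total is then bounded by $C(\mathcal MA)^{m-\vartheta}H^\vartheta$. If its weight is at most $W$ and it is not linear of top order, then $\vartheta<1$. Young's inequality bounds it by
\begin{equation}\label{Young}
\delta H+C\delta^{-C}(\mathcal MA)^e,\qquad e=1+\frac{m-1}{1-\vartheta}\in[m,W].
\end{equation}

Now apply the Rockland estimate to $A$ times a cutoff. Use \eqref{Expand}, and estimate all lower order and nonlinear terms by \eqref{Young} and the maximal theorem. If $S(\rho)$ is the $L^p$ norm of $X^{W-1}A$ on the concentric ball of radius $\rho$, we get
$$S(\rho)\le\tfrac12S(\rho+h)+Ch^{-C}T .$$
Iterating along a geometric sequence of values of $h$, with ratio close to $1$, gives $\|X^{W-1}A\|_{L^p(\frac32B)}\lesssim T$. Both claims now follow from \eqref{Young}.
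\end{proof}

\section{Gauges from curvature}\label{sec:Curvature}

\subsection{The pointwise estimate}
We consider three kinds of families $(F_\nu)$, with weights $w\le w_\nu\le W$ and exponents $p_\nu$.
\begin{enumerate}[\rm (I)]
\item $M$ is any sub-Riemannian manifold, and $\Omega$ is the curvature of an extension of $A$ satisfying \eqref{Vanish}. For $w=2$ this is no condition. The $F_\nu$ are the remaining components $\Omega(Z_l,Z_{l'})$, $l<l'$, with weights $|Z_l|+|Z_{l'}|$. We put $p_\nu=1$.
\item The $F_\nu$ are as in Theorem~\ref{th:Main}.
\item The $F_\nu$ and $G$ are as in Theorem~\ref{th:Carnot}.
\end{enumerate}
In cases (II) and (III), we fix $q\in(W,Q)$ and put $p_\nu=q/w_\nu$. Define
$$f(y,r)=\sum_\nu f_\nu(y,r),\qquad f_\nu(y,r)=r^{w_\nu}\Big(\fint_{B(y,r)}|F_\nu|^{p_\nu}\Big)^{1/p_\nu}.$$
We say that the curvature is \emph{$\eps$-small on $B(x,R)$} if $A$ is smooth near the closed ball and $f(y,r)\le\eps$ whenever $\sfd(x,y)+r\le R$. In case (III) we also require that $\sum_\nu\|F_\nu\|_{L^{Q/w_\nu}(B(x,R))}\le\eps$.

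\begin{theorem}\label{th:Pointwise}
In each of the three cases there are $\eps,C_0>0$ with the following property. Assume that the curvature is $\eps$-small on $B(x,2C_0R)$, and put
$$\mathcal P_\sigma(y)=\int_0^{C_0R}f(y,r)\frac{dr}{r^{2+\sigma}} .$$
Then there is a smooth gauge $v$ on $B(x,2R)$ with
$$|X^IA^v|\lesssim\mathcal P_{|I|},\qquad|I|\le w-2 .$$
Moreover, $|A^v(y)-A^v(z)|\lesssim\sfd(y,z)^{1/2}\big(\mathcal P_{1/2}(y)+\mathcal P_{1/2}(z)\big)$ for $y,z\in B(x,R)$.
\end{theorem}
The proof is given in Section~\ref{sec:Proofs}.

Suppose that $D$ is equiregular, and let $\mathcal E=\sum_\nu\|F_\nu\|_{L^{Q/w_\nu}}$ on the large ball. H\"older's inequality gives $f\lesssim\mathcal E$, so the theorem applies when $\mathcal E$ is small. We also have $f_\nu\le r^{w_\nu}\mathcal M_\nu$, where $\mathcal M_\nu^{p_\nu}$ is the maximal function of $|F_\nu|^{p_\nu}$. Following Hedberg \cite{Hed72}, split the integral where these two bounds agree. For $0\le\sigma<w-1$, this gives
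$$\mathcal P_\sigma\lesssim\sum_\nu\mathcal M_\nu^{(1+\sigma)/w_\nu}\mathcal E^{1-(1+\sigma)/w_\nu}.$$
Since $p_\nu<Q/w_\nu$, the maximal theorem yields
\begin{equation}\label{Hedberg}
\|\mathcal P_\sigma\|_{L^{Q/(1+\sigma)}}\lesssim\mathcal E .
\end{equation}

\begin{corollary}\label{cor:Compact}
Let $D$ be equiregular and $G$ compact. Consider a sequence of smooth connections with $\sum_\nu\|F_\nu\|_{L^{Q/w_\nu}}$ bounded, in any of the three cases. After passing to a subsequence, every point outside a finite set has a neighborhood on which the connections converge, in suitable gauges, in $L^t$ for all $t<Q$.
\end{corollary}
\begin{proof}
Pass to a weak limit of the measures $\sum_\nu|F_\nu|^{Q/w_\nu}\mu$, and remove its finitely many atoms above a small threshold. Theorem~\ref{th:Pointwise} applies near every other point. By \eqref{Hedberg} with $\sigma=0$ and $\sigma=\frac12$, the forms $A^v$ are bounded in $L^Q$ and equicontinuous in $L^1$. The Kolmogorov--Riesz theorem and a diagonal argument finish the proof.
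\end{proof}

\subsection{A non-abelian Poincar\'e inequality}

\begin{proposition}\label{prop:Poincare}
Let $C_1=40\kappa^2$. In each of the three cases there are $\eps,\Lambda>0$ such that
$$\beta(x,r)\le\Lambda f(x,C_1r)$$
whenever the curvature is $\eps$-small on $B(x,C_1r)$.
\end{proposition}
\begin{proof}
Case (I) is Lemma~\ref{lemma:Radial}(b). In the other cases, fix a pair $(x_0,r_0)$ as in the statement. Call $(x,r)$ admissible if $\sfd(x_0,x)+C_1r\le C_1r_0$. For $0<\eta\le\eps r_0^{-w'}$, we prove that every admissible pair satisfies
\begin{equation}\label{Induction}
\beta(x,r)\le\Lambda\Theta,\qquad\Theta:=f(x,C_1r)+\eta r^{w'}\le2\eps .
\end{equation}
The constants $\Lambda\ge1$ and $\eps$ will not depend on $\eta$ or $A$, so we may then let $\eta\to0$.

By Lemmas~\ref{lemma:Algebra} and \ref{lemma:Radial}(a), \eqref{Induction} holds for all $r$ below a threshold that depends on $A$ and $\eta$. It therefore suffices to prove it for $(x,r)$, assuming it for all admissible pairs of radius at most $r/2$.

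We normalize $r=1$. That is, we replace $X$, $A$, $F_\nu$ by $rX$, $rA$, $r^{w_\nu}F_\nu$ and give $B(x,r)$ mass one. The coefficients in \eqref{Expand} and in Lemma~\ref{lemma:Algebra} are multiplied by nonnegative powers of $r$, so they remain uniformly smooth. In this proof, $\lesssim$ is independent of $\Lambda$, and $c$ denotes a positive exponent.

\emph{Step 1: a first gauge.} Apply Proposition~\ref{prop:Glue} with radius $16\kappa$, and with $\theta$ fixed by $C_1L\rho_0=1$. The pairs $(y,L\rho_j)$ that occur are admissible. Hence
$$m_0\lesssim\Lambda\Theta,\qquad m_j(y)\lesssim\Lambda\big(f(y,2^{-j})+\rho_j^{w'}\Theta\big)\lesssim\Lambda\eps .$$
If $\eps$ is small in terms of $\Lambda$, we obtain a gauge on $B(x,8\kappa)$ in which $A=\sum_jB_j$ as in \eqref{Decomposition}.

By Fubini and doubling, $\|f_\nu(\cdot,2^{-j})\|_{p_\nu}\lesssim\rho_j^{w_\nu}\Theta$. We also have $f_\nu\le1$. Writing $p=q/W>1$, we conclude that on $B(x,8\kappa)$,
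\begin{equation}\label{mBound}
\|m_j\|_t\lesssim\Lambda\,\rho_j^{\min(w',\,q/t)}\,\Theta^{\min(1,\,p/t)},\qquad1\le t<q .
\end{equation}

Let $\|LA\|_*$ be the supremum of $|\int\psi\,L_\nu A|$ over all $\nu$ and all $\psi\in C_c^\infty(B(x,2\kappa))$ with $|X^I\psi|\le1$ for $|I|\le W$. We claim that some smooth gauge on $B(x,2\kappa)$ has the following two properties. First,
\begin{equation}\label{Claim1}
\|A\|_1\lesssim\Lambda\Theta,\qquad\|LA\|_*\lesssim\Theta+C_\Lambda\Theta^{1+c}.
\end{equation}
Second, for each $h\in(0,1)$ we can write $A=A'+A''$ with
\begin{equation}\label{Claim2}
h\|XA'\|_1+\|A''\|_1\lesssim h^{3/4}\Lambda\Theta+C_\Lambda\Theta^{1+c}.
\end{equation}

\emph{Step 2: the claim in case {\rm (II)}.} We keep the gauge of Step~1. Let $A'$ be the sum of the $B_j$ with $\rho_j\ge h$. Since $w'\ge\frac74$, estimate \eqref{mBound} with $t=1$ gives \eqref{Claim2} and the bound for $\|A\|_1$.

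We have $\|F_\nu\|_1\lesssim\Theta$, so it remains to test the monomials of $N_\nu(A)$ against $\psi$. Expand each of the $m\ge2$ factors as $\sum B_l$. Let $i\ge j$ be the two largest indices that occur. Integrate by parts to remove all derivatives from $B_i$. There are at most $W-m$ derivatives, and each now costs at most $C\rho_j^{-1}$. Each of the remaining $m-2$ factors, summed over indices $l\le j$, also contributes at most $C\rho_j^{-1}$. Hence
$$\Big|\int\psi\,N_\nu(A)\Big|\lesssim\sum_{i\ge j}\rho_i^{-1}\rho_j^{1-W}\|m_i\|_2\|m_j\|_2 .$$
Put $\omega=\min(2w',q)$. Since $W<2w$ and these are integers, $\omega>W\ge2$. By \eqref{mBound} with $t=2$, the sum is at most
$$C\Lambda^2\Theta^{1+c}\sum_{i\ge j}\rho_i^{\omega/2-1}\rho_j^{\omega/2+1-W}\lesssim\Lambda^2\Theta^{1+c}\sum_j\rho_j^{\omega-W}\lesssim\Lambda^2\Theta^{1+c}.$$
This proves \eqref{Claim1}. It is the only place where $W<2w$ is used.

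\emph{Step 3: the claim in case {\rm (III)}.} By \eqref{Decomposition} and \eqref{Hedberg}, the gauge of Step~1 has $\|A\|_Q\lesssim\Lambda\eps$. Fix $p_0\in(1,p)$. Summing \eqref{mBound} for $t=p_0$, $2p_0$ and $Wp_0$ gives
$$\|A\|_{p_0}\lesssim\Lambda\Theta,\qquad\big\||A|^2+|A|^W\big\|_{p_0}\le C_\Lambda\Theta^{1+c}.$$
Cut $A$ off outside $B(x,4\kappa)$ and apply Lemma~\ref{lemma:Coulomb}. We get a gauge on $B(x,4\kappa)$ with the same bounds and with $\dv A=0$. Now apply Lemma~\ref{lemma:Interior} with exponent $p_0$ and $\delta=1/\Lambda$. Here $T\lesssim\Lambda\Theta+C_\Lambda\Theta^{1+c}$. This gives \eqref{Claim1}, and \eqref{Claim2} with $A''=0$.

\emph{Step 4: improvement.} By the claim, Lemma~\ref{lemma:Abelian} of the appendix provides a $\mathfrak g$-valued function $\xi$ on $B(x,1)$ with $|\xi|+|X\xi|\le C_h\Lambda\Theta$ and
$$\|A-X\xi\|_{L^1(B(x,1))}\le Ch^{3/4}\Lambda\Theta+C_h\Theta+C_{h,\Lambda}\Theta^{1+c}.$$
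We have $A^{\exp(-\xi)}=A-X\xi+O\big(|\xi|(|A|+|X\xi|)\big)$. So $\beta(x,1)$ obeys a bound of the same form. Choose $h$ with $Ch^{3/4}\le\frac13$, then $\Lambda\ge3C_h$, and finally $\eps$ so small that $C_{h,\Lambda}(2\eps)^c\le\frac13$ and the earlier smallness conditions hold. This proves \eqref{Induction}.
\end{proof}

\subsection{Proofs of the gauge theorems}\label{sec:Proofs}

\begin{proof}[Proof of Theorem~\ref{th:Pointwise}]
Fix $C_2$ much larger than $C_1$, and $C_0$ much larger than $C_2$. If $f(x,C_2R)=0$, then $\Omega=0$ on this ball, by Lemma~\ref{lemma:Algebra} in cases (II) and (III). A radial gauge then gives $A^v=0$.

Otherwise, define $\eta$ by $\eta R^{w'}=f(x,C_2R)$. Apply Proposition~\ref{prop:Glue} with $r=4R$ and $\theta=1/L$. By Proposition~\ref{prop:Poincare}, its hypothesis holds, with
$$m_0\lesssim f(x,C_2R),\qquad m_j(y)\lesssim f(y,C_1L\rho_j)+2^{-jw'}f(x,C_2R).$$
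By doubling, $\sum_j\rho_j^{-1-\sigma}m_j\lesssim\mathcal P_\sigma$ for $0\le\sigma<w'-1$. This range contains $\frac12$ and all integers from $0$ to $w-2$. The first estimate now follows from \eqref{Decomposition}.

For the second, bound $B_j(y)-B_j(z)$ by the two values if $\rho_j<\sfd(y,z)$. Otherwise integrate $XB_j$ along a shortest curve, on which $f(\cdot,C_1L\rho_j)\lesssim f(y,2C_1L\rho_j)$. Summing over $j$ gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Main}]
Part (a) follows from Theorem~\ref{th:Pointwise} and \eqref{Hedberg}. For (b), let $S=\sum_\nu R^{w_\nu}\sup|F_\nu|$. If $S$ is not small, use $|\Hol(\gamma)-1|\le2$. If it is small, Theorem~\ref{th:Pointwise} gives a gauge with $|A^v|\lesssim S/R$ on a ball containing $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Carnot}]
By Theorem~\ref{th:Pointwise} and \eqref{Hedberg}, some gauge has $\|A\|_{L^Q(B(0,4))}\lesssim\mathcal E$. Cut off outside $B(0,2)$ and apply Lemma~\ref{lemma:Coulomb}. Then apply Lemma~\ref{lemma:Interior} with $p=Q/W$.
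\end{proof}

\section{Examples}\label{sec:Examples}

\subsection{Riemannian manifolds}
If $D=TM$, case (I) of Theorem~\ref{th:Pointwise} assumes that $r^{2-n}\int_{B(y,r)}|\Omega|$ is small on all balls. It gives a gauge with
$$|A^v(y)|\lesssim\int_{B(y,C_0R)}\frac{|\Omega(z)|}{\sfd(y,z)^{n-1}}\,d\mu(z).$$
Tao and Tian \cite[Section~4]{TT04} use this bound as a heuristic and prove a substitute for it. They allow a singular set, whereas our connections are smooth.

\subsection{The Heisenberg groups}
In dimension three, put $Z=[X_1,X_2]$ and $A_3=X_1A_2-X_2A_1+[A_1,A_2]$. The relations $[X_i,Z]=0$ have weight $3$, and their curvatures are
$$F_i=X_iA_3-ZA_i+[A_i,A_3],\qquad i=1,2 .$$
These are the components of the modified curvature in \cite{GP17}. If they are small in $L^{4/3}$, Theorem~\ref{th:Carnot} gives a Coulomb gauge with two horizontal derivatives in $L^{4/3}$.

In dimension $2k+1\ge5$, the relations are generated in weight $2$. Their curvatures form the part of $\Omega|_D$ that is trace free with respect to the symplectic form. Smallness of this part in $L^{k+1}$ gives a Coulomb gauge with one horizontal derivative in $L^{k+1}$. By Darboux's theorem, these Sobolev bounds hold locally on every contact manifold.

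\subsection{Groups without quadratic fillings}
Let $N$ be a central product of at least two copies of a Carnot group of step two. Its relations are generated in weight $2$. Indeed, in a bracket $[X,[Y,Y']]$ we may move $Y,Y'$ to a copy that commutes with $X$. By Theorem~\ref{th:Main} and dilation,
$$|\Hol(\gamma)-1|\le C\ell(\gamma)^2\max_\nu\sup|F_\nu|$$
for horizontal loops of any length, uniformly over all unitary groups. Wenger \cite{Wen11} showed that some of these groups have a superquadratic filling area function. Thus holonomy can obey a quadratic isoperimetric inequality when area does not.

\subsection{Proof of Theorem~\ref{th:Counter}}
We cancel a curvature by the quadratic effect of a fast oscillation, in the manner of Nash \cite{Nas54}.

Let $\mathfrak n$ have basis $X_1,\dots,X_5$, $Z_{ij}$ for $i<j$, and $Y_S$ for $S\subset\{1,\dots,5\}$. The nonzero brackets are
$$[X_i,X_j]=Z_{ij},\qquad[X_i,Y_S]=Y_{S\cup\{i\}}\quad(i\notin S).$$
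It is stratified, with first layer spanned by the $X_i$ and $Y=Y_\emptyset$. We regard $Y_S$ as the bracket $\ad X_{i_1}\cdots\ad X_{i_k}Y$, with increasing indices. Consider the relations
\begin{gather*}
[X_l,[X_i,X_j]],\qquad[Y,[X_i,X_j]],\qquad[X_i,[X_i,Y]],\\
[Y_S,Y_T]\quad(S\ne T,\ |S|,|T|\le2),\qquad[Y_{123},Y_{45}].
\end{gather*}
Their weights range from $3$ to $7$.

These relations form a presentation. Modulo the first line, the $\ad X_i$ act on the span $E$ of the $Y_S$ as commuting operators of square zero. The bracket on $\bigwedge^2E$ is equivariant. By nilpotency, it vanishes once it vanishes on a set spanning the coinvariants of $\bigwedge^2E$. In the coinvariants, $Y_S\wedge Y_T$ equals $\pm Y\wedge Y_{S\cup T}$ if $S\cap T=\emptyset$, and zero otherwise. So the second line provides such a set.

Define a left invariant two-form by $\varpi(Y_S,Y_{S^c})=(-1)^{|S|}$, all other values on basis vectors being zero. It is closed, so $\varpi=d\alpha$ on the group $N$. Let $E_1,E_2,E_3$ be a basis of $\mathfrak{su}(2)$ with $[E_1,E_2]=E_3$ and cyclically, and put $J=\ad E_3$. Consider the abelian connection $\nabla^0=d-\alpha E_3$. Solve $Y_{45}\vartheta=\alpha(Y_{45})$ and put $\phi=e^{\vartheta J}E_1$. Then
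$$\nabla^0_{Y_{45}}\phi=0,\qquad[\phi,J\phi]=E_3 .$$
Let $t:N\to\mathbb R$ be the homomorphism with $X_it=1$ and $Yt=0$. For large $\lambda$, define a horizontal connection by
$$\nabla_{X_i}=\nabla^0_{X_i},\qquad\nabla_Y=\nabla^0_Y+\psi,\qquad\psi=\lambda^{-5/2}e^{\lambda tJ}\phi .$$
It converges uniformly to $\nabla^0$ as $\lambda\to\infty$.

Since $\varpi(X_i,\cdot)=0$, the bracket corresponding to $Y_S$ is $\nabla^0_{Y_S}+\psi_S$, where
$$\psi_S=\lambda^{|S|-5/2}e^{\lambda tJ}\big(J^{|S|}\phi+O(\lambda^{-1})\big).$$
The remainder is $O(\lambda^{-1})$ with all its derivatives, on compact sets. The function $t$ is constant along the $Y_S$ and the $Z_{ij}$. Hence the relations in the first line have curvatures $0$, $O(\lambda^{-5/2})$ and $O(\lambda^{-1/2})$. The curvature of $[Y_S,Y_T]$ is
$$-\varpi(Y_S,Y_T)E_3+\nabla^0_{Y_S}\psi_T-\nabla^0_{Y_T}\psi_S+[\psi_S,\psi_T].$$
For $|S|,|T|\le2$ it is $O(\lambda^{-1/2})$. For $S=\{1,2,3\}$ and $T=\{4,5\}$, the two middle terms are $O(\lambda^{-1/2})$ by the choice of $\phi$. The outer terms add up to
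$$E_3+[J^3\phi,J^2\phi]+O(\lambda^{-1})=O(\lambda^{-1}).$$
So all curvatures of the presentation tend to zero locally uniformly. For the limit $\nabla^0$, however, the last relation has curvature $E_3$.

It follows that the lifts of $X_i$ and $Y$ to $N\times\mathbb R$ defined by $\alpha$ are bracket-generating. By the Chow--Rashevskii theorem, there are arbitrarily short horizontal loops with nontrivial holonomy for $\nabla^0$. Letting $\lambda\to\infty$ for one such loop contradicts (b).

If (a) held, we would have gauges $v_\lambda$ on a fixed ball with $\nabla v_\lambda\to0$ in $L^Q$. A subsequence would converge to a $G$-valued map $v$ with $\nabla^0v=0$ in horizontal directions. Applying the last relation to $v$, in the sense of distributions, gives $E_3v=0$. This is impossible. \qed

\appendix
\section{An abelian estimate}
We use the normalization and notation of the proof of Proposition~\ref{prop:Poincare}. Norms are taken on $B(x,2\kappa)$ unless stated otherwise.

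\begin{lemma}\label{lemma:Abelian}
Let $A=A'+A''$ be smooth horizontal one-forms with values in a real Banach space, and let $h>0$ be small. There is a smooth $\xi$ on $B(x,1)$ with $|\xi|+|X\xi|\le C_h\|A\|_1$ and
$$\|A-X\xi\|_{L^1(B(x,1))}\le C\big(h\|A\|_1+h\|XA'\|_1+\|A''\|_1\big)+C_h\|LA\|_* .$$
The constants do not depend on the Banach space, and $C$ does not depend on $h$.
\end{lemma}
\begin{proof}
For a tuple of scalar functions $\psi=(\psi_i)$, write $X^*\psi=\sum_iX_i^*\psi_i$ and $(A,\psi)=\sum_i\int A_i\psi_i\,d\mu$. We start with two consequences of the Euclidean Poincar\'e lemma with compact supports.

(1) In a chart $\Phi$, let $\chi$ be smooth, supported in $\Phi(\mathbb B_1)$, with $\int\chi\,d\mu=0$. Then $\chi=X^*\psi$ with $\psi$ supported in $\Phi(\mathbb B_{3/2})$. Indeed, $\chi$ is a Euclidean divergence, so $\chi=\sum_lZ_l^*h_l$, and each $Z_l^*$ is a sum of products of the $X_i^*$. At the scale of the chart, each $C^k$ norm of $\psi$ is bounded by some $C^{k'}$ norm of $\chi$.

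(2) Let $\Phi=\Phi_{x,2}$, and let $\psi$ be supported in $\Phi(\mathbb B_{3/2})$ with $X^*\psi=0$. Then $|(A,\psi)|\lesssim\|\psi\|_{C^k}\|LA\|_*$ for some fixed $k$. Indeed, the contraction of $\mu$ with $\sum\psi_iX_i$ is a closed $(n-1)$-form. It equals $d\zeta$, with $\zeta$ compactly supported in the chart and controlled by $\psi$. If $\tilde A$ is the abelian adapted extension of $A$, then $(A,\psi)=\int d\tilde A\wedge\zeta$. Now use the abelian case of Lemma~\ref{lemma:Algebra} and integrate by parts.

Take a maximal $h$-separated set in $B(x,1)$, with a partition of unity $\varphi_a$ as in Section~\ref{sec:Holonomy}. Let $\chi_a\geq 0$ be a cutoff for $B(a,h)$, normalized to have integral one. Call $a$ and $b$ neighbors if $\sfd(a,b)\le2\kappa h$. Put $B_a=B(a,3\kappa^2h)$ and fix one index $a_0$. By (1), we can solve
$$X^*\psi_a=\chi_a-\chi_{a_0}\quad\text{in }\Phi_{x,2},\qquad X^*\psi_{ab}=\chi_b-\chi_a\quad\text{in }\Phi_{a,3\kappa h},$$
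the latter for neighbors. Then $\psi_{ab}$ is supported in $B_a$ and $|\psi_{ab}|\lesssim h/\mu(B_a)$. In the chart $\Phi_{x,2}$, all these functions have $C^k$ norm at most $C_h$. Put $c_a=(A,\psi_a)$. By (2),
\begin{equation}\label{Periods}
|c_b-c_a-(A,\psi_{ab})|\le C_h\|LA\|_* .
\end{equation}

Let $\bar A_a$ be the mean of $A$ on $B_a$, and put
$$o_a=\fint_{B_a}|A-\bar A_a|+h|\bar A_a| .$$
Using coordinate functions on $M$, we find scalar functions $t_{a,l}$ with $X_it_{a,l}=\delta_{il}+O(h)$ on $B_a$ and $\int t_{a,l}\chi_a\,d\mu=0$. Then $\xi_a=\sum_l\bar A_{a,l}t_{a,l}$ satisfies $\fint_{B_a}|A-X\xi_a|\lesssim o_a$. Consequently, for neighbors $a$ and $b$,
$$(A,\psi_{ab})=(X\xi_a,\psi_{ab})+O(ho_a)=\int(\xi_a-\xi_b)\chi_b\,d\mu+O(ho_a).$$
We also have $|\bar A_a-\bar A_b|\lesssim o_a+o_b$. So $\xi_a-\xi_b$ oscillates by $O(h(o_a+o_b))$ on $B(b,\kappa h)$. With \eqref{Periods}, we obtain on this ball
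$$|\xi_a+c_a-\xi_b-c_b|\lesssim h(o_a+o_b)+C_h\|LA\|_* .$$

Define $\xi=\sum_a\varphi_a(\xi_a+c_a)$. The bound for $|\xi|+|X\xi|$ is clear. On the support of $\varphi_b$,
$$X\xi-A=\sum_a\varphi_a(X\xi_a-A)+\sum_a(X\varphi_a)(\xi_a+c_a-\xi_b-c_b).$$
Hence $\|A-X\xi\|_{L^1(B(x,1))}\lesssim\sum_a\mu(B_a)o_a+C_h\|LA\|_*$. By \eqref{Jerison} for $A'$ and bounded overlap, the sum is at most $C(h\|A\|_1+h\|XA'\|_1+\|A''\|_1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFP22} A. Baldi, B. Franchi and P. Pansu, \emph{Poincar\'e and Sobolev inequalities for differential forms in Heisenberg groups and contact manifolds}, J. Inst. Math. Jussieu 21 (2022).

\bibitem{Bar91} J. W. Barrett, \emph{Holonomy and path structures in general relativity and Yang--Mills theory}, Internat. J. Theoret. Phys. 30 (1991).

\bibitem{BC96} M. Bramanti and M. C. Cerutti, \emph{Commutators of singular integrals on homogeneous spaces}, Boll. Un. Mat. Ital. B (7) 10 (1996).

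\bibitem{Che19} I. Chevyrev, \emph{Yang--Mills measure on the two-dimensional torus as a random distribution}, Comm. Math. Phys. 372 (2019).

\bibitem{CKM26} I. Chevyrev, T. Klose and A. Mohamed, \emph{A PDE approach to the 2D Yang--Mills measure}, arXiv:2607.22236.

\bibitem{CGJK19} Y. Chitour, E. Grong, F. Jean and P. Kokkonen, \emph{Horizontal holonomy and foliated manifolds}, Ann. Inst. Fourier 69 (2019).

\bibitem{CGGP92} M. Christ, D. Geller, P. G{\l}owacki and L. Polin, \emph{Pseudodifferential operators on groups with dilations}, Duke Math. J. 68 (1992).

\bibitem{CRW76} R. Coifman, R. Rochberg and G. Weiss, \emph{Factorization theorems for Hardy spaces in several variables}, Ann. of Math. 103 (1976).

\bibitem{FGR97} E. Falbel, C. Gorodski and M. Rumin, \emph{Holonomy of sub-Riemannian manifolds}, Internat. J. Math. 8 (1997).

\bibitem{Fol75} G. B. Folland, \emph{Subelliptic estimates and function spaces on nilpotent Lie groups}, Ark. Mat. 13 (1975).

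\bibitem{GP17} E. Grong and P. Pansu, \emph{Asymptotic expansion of holonomy}, arXiv preprint (2017).

\bibitem{GKR74} K. Grove, H. Karcher and E. Ruh, \emph{Group actions and curvature}, Invent. Math. 23 (1974).

\bibitem{Hed72} L. I. Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. 36 (1972).

\bibitem{HKST01} J. Heinonen, P. Koskela, N. Shanmugalingam and J. Tyson, \emph{Sobolev classes of Banach space-valued functions and quasiconformal mappings}, J. Anal. Math. 85 (2001).

\bibitem{HN79} B. Helffer and J. Nourrigat, \emph{Caract\'erisation des op\'erateurs hypoelliptiques homog\`enes invariants \`a gauche sur un groupe de Lie nilpotent gradu\'e}, Comm. Partial Differential Equations 4 (1979).

\bibitem{Jer86} D. Jerison, \emph{The Poincar\'e inequality for vector fields satisfying H\"ormander's condition}, Duke Math. J. 53 (1986).

\bibitem{Lu00} G. Lu, \emph{Polynomials, higher order Sobolev extension theorems and interpolation inequalities on weighted Folland--Stein spaces on stratified groups}, Acta Math. Sin. (Engl. Ser.) 16 (2000).

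\bibitem{MR03} Y. Meyer and T. Rivi\`ere, \emph{A partial regularity result for a class of stationary Yang--Mills fields in high dimension}, Rev. Mat. Iberoamericana 19 (2003).

\bibitem{NSW85} A. Nagel, E. M. Stein and S. Wainger, \emph{Balls and metrics defined by vector fields I}, Acta Math. 155 (1985).

\bibitem{Nas54} J. Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. 60 (1954).

\bibitem{PR18} P. Pansu and M. Rumin, \emph{On the $\ell^{q,p}$ cohomology of Carnot groups}, Ann. H. Lebesgue 1 (2018).

\bibitem{Riv07} T. Rivi\`ere, \emph{Conservation laws for conformally invariant variational problems}, Invent. Math. 168 (2007).

\bibitem{Rum01} M. Rumin, \emph{Around heat decay on forms and relations of nilpotent Lie groups}, S\'emin. Th\'eor. Spectr. G\'eom. 19 (2001).

\bibitem{Str14} B. Street, \emph{Multi-parameter singular integrals}, Ann. of Math. Stud. 189, Princeton University Press, 2014.

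\bibitem{TT04} T. Tao and G. Tian, \emph{A singularity removal theorem for Yang--Mills fields in higher dimensions}, J. Amer. Math. Soc. 17 (2004).

\bibitem{Uhl82} K. Uhlenbeck, \emph{Connections with $L^p$ bounds on curvature}, Comm. Math. Phys. 83 (1982).

\bibitem{Wen11} S. Wenger, \emph{Nilpotent groups without exactly polynomial Dehn function}, J. Topol. 4 (2011).

\end{thebibliography}

\end{document}
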